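\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{C}^{*}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\chq}{/\!\!/_{Ch}}
\newcommand{\TLM}{T_{d,n}^{LM}}

\begin{document}

\title{Higher-dimensional Losev-Manin spaces by elementary methods}
\author{Claude}
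\date{Autonomous unpublished manuscript}

\begin{abstract}
Configurations of $n$ points in $\Aff^d$, taken up to translation and scaling, admit a smooth toric compactification $\TLM$. Gallardo, Gonz\'alez Anaya, Gonz\'alez and Routis proved that it normalizes a Chow quotient of $(\PP^d)^{n-1}$, that it is a bundle of classical Losev-Manin spaces, and that its blow-up along a certain $\PP^{d-1}$ is not a Mori dream space for $n\geq 9$. We give a short proof of all three statements, starting from an explicit affine atlas. For the last one we write down a divisor whose section ring is not finitely generated, and we verify this by counting lattice points in a triangle. No earlier non-finite generation result is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Toric models are among the most useful tools for studying moduli spaces of point configurations. The best known is the Losev-Manin space $\overline{M}^{LM}_{0,n+1}$ \cite{LM}, the toric variety of the permutohedron. It is a contraction of $\overline{M}_{0,n+1}$, and it played a key role in the proof that $\overline{M}_{0,n+1}$ is not a Mori dream space for large $n$ \cite{CT}. Both spaces compactify the moduli of $n$ distinct points of the affine line up to translation and scaling. When the line is replaced by $\Aff^d$, the analogue of $\overline{M}_{0,n+1}$ is the space $T_{d,n}$ of Chen, Gibney and Krashen \cite{CGK}, and the analogue of the Losev-Manin space is the toric variety $\TLM$ of Gallardo and Routis \cite{GR}. The purpose of this article is to give an elementary proof of the following theorem of Gallardo, Gonz\'alez Anaya, Gonz\'alez and Routis.

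\begin{theorem}[{\cite[Theorem~1.1]{GGGR}}]\label{thm:main}
Let $d\geq 1$ and $n\geq 2$.
\begin{enumerate}[(i)]
\item The normalization of the Chow quotient $(\PP^d)^{n-1}\chq\Gm$ of Definition~\ref{def:chow} is isomorphic to $\TLM$.
\item For $n\geq 3$, the canonical morphism from $T_{d,n}$ to $\TLM$ is a composition
\[
T_{d,n}\longrightarrow \Bl_\delta\TLM\longrightarrow\TLM,
\]
where $\delta\subset\TLM$ is an irreducible closed subvariety of dimension $d-1$. If $n\geq 9$, then $\Bl_\delta\TLM$ is not a Mori dream space.
\item There is a Zariski locally trivial fibration $\TLM\to(\PP^{d-1})^{n-1}$ with fiber $\overline{M}^{LM}_{0,n+1}$.
\end{enumerate}
\end{theorem}

The condition $n\geq 3$ in (ii) is implicit in \cite{GGGR}, since $T^{LM}_{d,2}=\PP^{d-1}$ has no proper subvariety of dimension $d-1$. After constructing affine charts on $\TLM$ in Section~\ref{sec:background}, we prove (i) in Section~\ref{sec:chow}, (ii) in Section~\ref{sec:mds} and (iii) in Section~\ref{sec:fibration}. We now compare each argument with earlier work.

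The proof of (i) in \cite{GGGR} interprets boundary points as stable rooted trees, attaches a cycle to each tree, computes limits of cycles along arcs, applies an extension criterion, and finally reconstructs the tree from its cycle. One can also approach such quotients through the general theories of \cite{KSZ,ORSW}. We observe instead that, over each chart, the family of cycles is a complete intersection of $n-2$ bilinear equations. This gives the morphism to the Chow variety at once. It is injective on each chart, hence finite, and nothing more is needed to identify a normalization. The curves involved are the chains of Losev and Manin, embedded in a product of lines as in \cite{BB}.

Part (ii) is the deepest. In \cite{GGGR} it is derived from a theorem on blow-ups along closures of subtori, which rests on the work of Hausen and S\"u\ss{} \cite{HS}, together with a non-finite generation result quoted from \cite{GGR}. Already the case $d=1$ combines three papers: the reduction to toric surfaces by small modifications and surjections of Castravet and Tevelev \cite{CT}, the nef but not semiample divisors of Gonz\'alez and Karu \cite{GK}, and a lattice projection found by Hausen, Keicher and Laface \cite{HKL}. We replace this chain of results by the study of a single graded ring.

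\begin{theorem}\label{thm:divisor}
For all $d\geq 1$ and $n\geq 9$ there is a divisor $D$ on $\Bl_\delta\TLM$ whose section ring $\bigoplus_{k\geq 0}H^0(kD)$ is not finitely generated.
\end{theorem}

The sections of $kD$ are polynomials. Setting some variables equal to zero maps them onto the Laurent polynomials in two variables that have exponents in a given triangle and a given multiplicity at $(1,1)$. We show by linear algebra that the latter do not form a finitely generated ring. The example itself is not new. The triangle is that of $\PP(12,13,17)$, which appears in \cite{GK}, and the linear forms \eqref{eq:forms} are adapted from the projection behind \cite[Addendum~1.4]{HKL}. Our contribution is the direct argument, which needs no quotients of Cox rings, no small modifications and no positivity of divisors. Remark~\ref{rem:braun} explains how the same substitution lowers the bound to $n\geq 7$ if one quotes Braun's recent theorem on $\overline{M}_{0,7}$ \cite{Braun}.

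Lastly, (iii) is obtained in \cite{GGGR} by identifying an intermediate blow-up with a projective bundle and reordering the remaining blow-ups. Generalizations, and the relation with the polypermutohedral varieties of \cite{CHLSW}, appear in \cite{GGG}. We view $\TLM$ as the closure of a graph, and the trivialization then amounts to writing each vector as a scalar times a direction.

\begin{conv}
All varieties are defined over $\CC$. We write $m=n-1$, $[m]=\{1,\dots,m\}$ and $V=\CC^d$. The letter $S$ always denotes a nonempty subset of $[m]$, and $\PP(W)$ is the space of lines in a vector space $W$.
\end{conv}

\section{Background}\label{sec:background}

We first recall the construction of the moduli spaces. After translating the last of $n$ points of $V$ to the origin, a configuration in which not all points coincide becomes, up to scaling, a point
\[
[x_1:\dots:x_m]\in\PP(V^m),\qquad x_s=(x_{s1},\dots,x_{sd})\in V,\qquad x_n=0.
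\]
The configurations of distinct points form an open subset $T^\circ_{d,n}$. For $I\subsetneq\{1,\dots,n\}$ with $|I|\geq 2$, let $\delta_I\subset\PP(V^m)$ be the linear subspace on which the $x_s$ with $s\in I$ agree. As in \cite{GGGR}, we use the following descriptions from \cite[Theorem~1.4, Lemma~4.18]{GR}, which may be taken as definitions.
\begin{itemize}
\item $T_{d,n}$ is the blow-up of $\PP(V^m)$ along the product of the ideal sheaves of all the $\delta_I$.
\item $\TLM$ is the blow-up of $\PP(V^m)$ along the product of the ideal sheaves of those $\delta_I$ with $n\in I$.
\end{itemize}
A product of ideal sheaves on a variety is invertible exactly when every factor is. Hence there is a unique morphism $T_{d,n}\to\TLM$ over $\PP(V^m)$, the \emph{canonical morphism}.

\subsection{Coordinates on the toric compactification}

The ideal of $\delta_{S\cup\{n\}}$ is the base ideal of the linear projection $\PP(V^m)\dashrightarrow\PP(V^S)$. Blowing up a product of base ideals gives the closure of the graph of the product map. Therefore $\TLM$ is the closure of the image of
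\begin{equation}\label{eq:graph}
\Omega_d:=\{[x_1:\dots:x_m] \mid x_s\neq 0\text{ for all }s\}\hookrightarrow\prod_{\emptyset\neq S\subseteq[m]}\PP(V^S).
\end{equation}
We denote its points by $y=(y_S)_S$. The blow-up morphism is $y\mapsto y_{[m]}$.

Choose for each $s\in[m]$ one of the $d$ coordinate functions on $V$, call it $\lambda_s$, and put
\[
U_\lambda=\{(u_1,\dots,u_m)\in V^m \mid \lambda_s(u_s)=1\text{ for all }s\}\cong\Aff^{m(d-1)}.
\]
These are the standard affine charts of $\PP(V)^m$.

\begin{lemma}\label{lem:charts}
The variety $\TLM$ is covered by finitely many open sets $O\cong U_\lambda\times\Aff^{m-1}$ on each of which, after reordering $[m]$, the blow-up morphism is
\begin{equation}\label{eq:chart}
(u,t)\longmapsto[u_1:t_1u_2:t_1t_2u_3:\dots:t_1\cdots t_{m-1}u_m].
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ be the open set of those $y\in\TLM$ such that, for every $r$, the point $y_{\{r,\dots,m\}}=[w_r:\dots:w_m]$ satisfies $\lambda_r(w_r)\neq 0$. The formulas
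\[
u_r=w_r/\lambda_r(w_r),\qquad t_r=\lambda_{r+1}(w_{r+1})/\lambda_r(w_r)
\]
define a morphism $O\to U_\lambda\times\Aff^{m-1}$. In the other direction, set
\[
y_S=[\,t_r\cdots t_{s-1}u_s\,]_{s\in S},\qquad\text{where } r=\min S.
\]
This is a morphism because the entry with $s=r$ is $u_r\neq0$. When no $t_r$ vanishes, it gives the image under \eqref{eq:graph} of the point \eqref{eq:chart}. So it takes values in $\TLM$, and in fact in $O$. The two morphisms are mutually inverse on dense open sets, hence everywhere.

Now let $y\in\TLM$ be arbitrary. Choose an index $s$ and a coordinate $\lambda_s$ that is nonzero on the $s$-th entry of $y_{[m]}$. Repeat with $y_{[m]\setminus\{s\}}$, and so on. This produces an ordering and a choice of $\lambda$ for which $y\in O$.
\end{proof}

In particular $\TLM$ is smooth. For $d=1$ these are the charts of the toric variety of Weyl chambers of type $A_{m-1}$, which recovers the identification $T^{LM}_{1,n}=\overline{M}^{LM}_{0,n+1}$; see \cite{LM} and \cite[Corollary~5.6]{GR}.

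\section{Higher-dimensional Losev-Manin spaces as normalized Chow quotients}\label{sec:chow}

This section contains the proof of Theorem~\ref{thm:main}(i). Let $\Gm$ act on $\PP^d=\PP(\CC\oplus V)$ by scaling $V$, and diagonally on $(\PP^d)^m$. The group of matrices $\operatorname{diag}(t^{-d},t,\dots,t)$ used in \cite{GGGR} has the same orbits.

\begin{definition}\label{def:chow}
For $x\in T^\circ_{d,n}$, let $\rho^\circ(x)\in\Chow((\PP^d)^m)$ be the closure of the orbit of $([1:x_1],\dots,[1:x_m])$, regarded as a $1$-cycle. The \emph{Chow quotient} $(\PP^d)^m\chq\Gm$ is the closure of $\rho^\circ(T^\circ_{d,n})$ in the Chow variety.
\end{definition}

The map $\rho^\circ$ is injective, since the curve $\rho^\circ(x)$ meets $V^m$ in the line spanned by $x$. The only fact about Chow varieties that we need is the existence of the Hilbert--Chow morphism \cite[Theorem~I.6.3]{Kollar}: if $X$ is projective, $O$ is a normal variety, and $\mathcal{C}\subset O\times X$ is a closed subscheme that is flat over $O$ with fibers of pure dimension one, then the cycles of the fibers define a morphism $O\to\Chow(X)$.

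\subsection{The family of curves over a chart}

Fix a chart $O$ as in Lemma~\ref{lem:charts}. Give $(\PP^1)^m$ the coordinates $[p_s:q_s]$, put $\tau_s=q_s/p_s$, and define $\mathcal{C}\subset O\times(\PP^1)^m$ by
\begin{equation}\label{eq:chain}
p_r\,q_{r+1}=t_r\,q_r\,p_{r+1}\qquad(1\leq r\leq m-1).
\end{equation}
We embed $O\times(\PP^1)^m$, and with it $\mathcal{C}$, as a closed subscheme of $O\times(\PP^d)^m$ by $[p_s:q_s]\mapsto[p_s:q_su_s]$.

\begin{lemma}\label{lem:family}
The family $\mathcal{C}$ defines an injective morphism $O\to\Chow((\PP^d)^m)$ that agrees with $\rho^\circ$ on $O\cap T^\circ_{d,n}$.
\end{lemma}

\begin{proof}
Fix a point of $O$, an index $s$ and a number $c\in\Gm$. Solving \eqref{eq:chain} successively, upwards and downwards from $s$, shows that the fiber has exactly one point with $\tau_s=c$, namely
\begin{equation}\label{eq:solve}
\tau_r=t_s\cdots t_{r-1}\,c\quad(r>s),\qquad \tau_r^{-1}=t_r\cdots t_{s-1}\,c^{-1}\quad(r<s).
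\end{equation}
As $s$ and $c$ vary, these points exhaust the fiber outside the finite set $\{0,\infty\}^m$. So every fiber has dimension one. Since there are $m-1$ equations, the fibers have pure dimension one and $\mathcal{C}$ is a local complete intersection. Being Cohen--Macaulay and equidimensional over the smooth variety $O$, it is flat, and we obtain a morphism to the Chow variety.

Over $O\cap T^\circ_{d,n}$ no $t_r$ vanishes. The fiber is then the reduced curve $\tau_s=t_1\cdots t_{s-1}\tau_1$, whose image in $(\PP^d)^m$ is the orbit closure attached to the point \eqref{eq:chart}.

Finally, any fiber determines $(u,t)$. Its projection to the $s$-th factor $\PP^d$ is the line through $[1:0]$ and $[0:u_s]$, which determines $u_s$ because $\lambda_s(u_s)=1$. Then, by \eqref{eq:solve}, $t_s$ is the value of $\tau_{s+1}$ at the point where $\tau_s=1$.
\end{proof}

\subsection{The normalization map}

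\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The morphisms of Lemma~\ref{lem:family} agree on the dense set $T^\circ_{d,n}$, so they glue to a morphism $\rho$ on $\TLM$. As $\TLM$ is projective, $\rho$ is proper and its image is the Chow quotient. A fiber of $\rho$ has at most one point in each of finitely many charts, so $\rho$ is finite. It is injective on a dense open set and the characteristic is zero, so it is birational onto its image. A finite birational morphism from a normal variety is the normalization.
\end{proof}

\section{Failure of the Mori dream space property}\label{sec:mds}

Here we prove Theorem~\ref{thm:divisor} and Theorem~\ref{thm:main}(ii). Section~\ref{sub:triangle} constructs a graded ring $R$ that is not finitely generated. Section~\ref{sub:sections} describes sections of line bundles on $\Bl_\delta\TLM$, and Section~\ref{sub:divisor} exhibits $R$ as a quotient of a section ring.

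\subsection{A graded ring attached to a triangle}\label{sub:triangle}

Consider the triangle
\[
\Delta=\{(i,j)\in\RR^2 \mid -2i\leq 3j\leq 2i,\ \ 5i+j\leq 13\},
\]
with vertices $(0,0)$, $(3,-2)$ and $(39/17,26/17)$. Let $R_k$ be the space of Laurent polynomials
\[
g=\sum_{(i,j)\in k\Delta\cap\ZZ^2}g_{ij}\,\xi^i\eta^j
\]
that vanish to order at least $3k$ at $(1,1)$. Then $R=\bigoplus_{k\geq0}R_k$ is a graded ring with $R_0=\CC$.

\begin{proposition}\label{prop:R}
The $\CC$-algebra $R$ is not finitely generated.
\end{proposition}

Step~1 below is the argument of \cite[Remark~2.5]{GK}. Step~2 replaces the geometric part of \cite{GK} by a count of the kind familiar from polynomial interpolation; compare the column conditions in \cite[Section~4]{KN}. Step~3 is the mechanism of Zariski's classical example \cite{Zariski}.

\begin{proof}
Let $k\geq 1$. Applying polynomials in $\xi\partial_\xi$ and $\eta\partial_\eta$ to $g$, we see that $g\in R_k$ if and only if
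\begin{equation}\label{eq:dual}
\sum g_{ij}P(i,j)=0\quad\text{for all polynomials $P$ of degree less than $3k$.}
\end{equation}
The lattice points of $k\Delta$ lie in the $3k+1$ columns $i=c$, where $0\leq c\leq 3k$. Column $c$ is the set of lattice points of a vertical segment of length
\[
\ell(c)=\min\left\{\tfrac43c,\ \tfrac{13}{3}(3k-c)\right\},
\]
so it has more than $\ell(c)-1$ points.

\smallskip
\emph{Step 1: every $g\in R_k$ is divisible by $\xi$ in $\CC[\xi,\eta^{\pm1}]$.}
Columns $0$, $1$ and $3k$ consist of the single points $(0,0)$, $(1,0)$ and $(3k,-2k)$. The line $L=0$ through the last two misses the first. Hence
\[
P=L(i,j)\prod_{c=2}^{3k-1}(i-c)
\]
has degree $3k-1$, and $(0,0)$ is the only lattice point of $k\Delta$ at which it is nonzero. By \eqref{eq:dual}, $g_{00}=0$.

\smallskip
\emph{Step 2: for $k\geq 34$, the monomial $\xi^{78}$ occurs in some element of $R_k$.}
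For such $k$ we have $(78,0)\in k\Delta$ and $\ell(78)=104$. Suppose that the linear functional $g\mapsto g_{78,0}$ vanishes on $R_k$. Then it is one of the functionals in \eqref{eq:dual}, since these form a vector space with common kernel $R_k$. Thus some $P$ of degree less than $3k$ equals $1$ at $(78,0)$ and vanishes at all other lattice points of $k\Delta$.

Write $P=G(i)\,Q(i,j)$, where $Q$ has no factor of the form $i-c$, and put $N=\deg Q+2$. As $\deg G\leq 3k+1-N$, at least $N$ columns satisfy $G(c)\neq0$, and column $78$ is one of them. For each of them, $Q(c,j)$ is a nonzero polynomial in $j$ of degree at most $N-2$ that vanishes at all but at most one point of the column. The column therefore has at most $N-1$ points, so $\ell(c)<N$.

Taking $c=78$ gives $N>104$. On the other hand, $\ell(c)<N$ means that $c<\frac34N$ or $3k-c<\frac3{13}N$. Since at least $N$ columns satisfy this,
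\[
N\leq\left(\tfrac34N+1\right)+\left(\tfrac3{13}N+1\right)=\tfrac{51}{52}N+2.
\]
Hence $N\leq104$, a contradiction.

\smallskip
\emph{Step 3: conclusion.}
If $R$ were generated in degrees at most $b$, with $b\geq 1$, then by Step~1 every element of $R_k$ would be divisible by $\xi^{\lceil k/b\rceil}$. This contradicts Step~2 when $k>78b$.
\end{proof}

\subsection{The blow-up and its linear systems}\label{sub:sections}

Let $n\geq3$. The subspace
\[
\delta_{[m]}=\{x_1=\dots=x_m\}\cong\PP^{d-1}
\]
is contained in $\Omega_d$, over which $\TLM\to\PP(V^m)$ is an isomorphism. We let $\delta\cong\PP^{d-1}$ be its preimage in $\TLM$ and put $B=\Bl_\delta\TLM$. This is a smooth projective variety. Denote by $E$ the divisor over $\delta$ and by $H$ the pullback of the hyperplane class of $\PP(V^m)$.

For each $S\subsetneq[m]$, choose a chart in whose ordering $S$ becomes $\{r+1,\dots,m\}$. The closure of the divisor $t_r=0$ lies over $\delta_{S\cup\{n\}}$, so it misses $\delta$ and gives a prime divisor $E_S$ on $B$. Under \eqref{eq:chart}, distinct monomials of a given degree pull back to distinct monomials, and the exponent of $t_r$ is the degree in the variables $(x_s)_{s\in S}$. So the order of a form along $E_S$ is the least degree in $(x_s)_{s\in S}$ of its monomials. In particular, the $E_S$ are pairwise distinct.

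For $\alpha\in\ZZ^m$ we write $\alpha_S=\sum_{s\in S}\alpha_s$, and we put $\mathbf{1}=(1,\dots,1)$.

\begin{lemma}\label{lem:sections}
Let $D=cH-\mu E-\sum_{S\subsetneq[m]}c_SE_S$, where $c$, $\mu$ and the $c_S$ are nonnegative integers. The substitution $x_s=(z_s,0,\dots,0)$ maps $H^0(B,D)$ onto the space of forms $f\in\CC[z_1,\dots,z_m]$ of degree $c$ such that
\begin{enumerate}[(a)]
\item each monomial $z^\alpha$ of $f$ satisfies $\alpha_S\geq c_S$ for all $S\subsetneq[m]$, and
\item $f$ vanishes to order at least $\mu$ at $\mathbf{1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B\to\PP(V^m)$ is proper and birational, $H^0(B,cH)$ is the space of forms of degree $c$ on $V^m$. Its subspace $H^0(B,D)$ consists of the forms whose monomials have degree at least $c_S$ in $(x_s)_{s\in S}$ for all $S$, and which lie in the $\mu$-th power of the ideal of $\delta_{[m]}$. The substitution turns these conditions into (a) and (b). Conversely, a form $f$ satisfying (b) lies in $(z_2-z_1,\dots,z_m-z_1)^\mu$ by homogeneity. If it also satisfies (a), then $f(x_{11},\dots,x_{m1})$ belongs to $H^0(B,D)$ and maps to $f$.
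\end{proof}

\subsection{A section ring that is not finitely generated}\label{sub:divisor}

It remains to cut out the triangle $\Delta$ by conditions of type (a). This is where we need $m\geq8$.

\begin{proof}[Proof of Theorem~\ref{thm:divisor}]
We abbreviate $a_{\{6,7\}}=a_6+a_7$ to $a_{67}$, and similarly for other subsets. For $k\geq0$, consider the following conditions on $a\in\ZZ^m$:
\begin{gather}
a_{[m]}=a_{67}=a_{347}=a_{1247}=a_{1357}=a_{2357}=0,\qquad a_s=0\ \text{ for } s>8,\label{eq:plane}\\
a_{456}\leq0,\qquad a_{78}\leq0,\qquad a_{1236}\leq13k.\label{eq:sides}
\end{gather}
In \eqref{eq:plane}, the equality $a_{1357}=a_{2357}$ gives $a_2=a_1$, and $a_{347}=a_{1247}$ gives $a_3=2a_1$. Put $i=a_1$ and $j=a_6-a_1$. The vanishing of $a_{67}$, $a_{347}$, $a_{1357}$ and $a_{[m]}$ then determines $a_7$, $a_4$, $a_5$ and $a_8$ in turn. Thus the solutions of \eqref{eq:plane} are the vectors
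\begin{equation}\label{eq:forms}
a(i,j)=(i,\ i,\ 2i,\ j-i,\ j-2i,\ j+i,\ -j-i,\ -2j-i,\ 0,\dots,0),\qquad(i,j)\in\ZZ^2.
\end{equation}
For these vectors, \eqref{eq:sides} reads
\[
3j-2i\leq0,\qquad -3j-2i\leq0,\qquad 5i+j\leq13k,
\]
which says that $(i,j)\in k\Delta$.

On $k\Delta$ we have $0\leq i\leq3k$ and $|j|\leq2k$, so $\alpha=a+8k\mathbf{1}$ has nonnegative entries. We rewrite the conditions in terms of $\alpha$. The equation $a_{[m]}=0$ becomes $\alpha_{[m]}=8mk$. Given this equation,
\[
a_S\geq0\iff\alpha_S\geq 8|S|\,k,\qquad a_S\leq bk\iff\alpha_{[m]\setminus S}\geq\bigl(8(m-|S|)-b\bigr)k.
\]
Treating each remaining equation as two inequalities, we conclude that \eqref{eq:plane} and \eqref{eq:sides} are equivalent to a system
\[
\alpha_{[m]}=8mk,\qquad \alpha_S\geq kc_S\quad(S\subsetneq[m]),
\]
with nonnegative integers $c_S$ independent of $k$. Here $c_S=0$ if no inequality involves $\alpha_S$. Define
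\[
D=8mH-3E-\sum_{S\subsetneq[m]}c_SE_S.
\]

The forms of degree $8mk$ that satisfy condition (a) of Lemma~\ref{lem:sections} for $kD$ are now exactly
\[
f=(z_1\cdots z_m)^{8k}\,g(\xi,\eta),\qquad \xi=z^{a(1,0)},\quad\eta=z^{a(0,1)},
\]
where $g$ is a Laurent polynomial with exponents in $k\Delta$. The vectors $a(1,0)$ and $a(0,1)$ are linearly independent, so $z\mapsto(\xi,\eta)$ is a submersion at $\mathbf{1}$. The order of $f$ at $\mathbf{1}$ therefore equals the order of $g$ at $(1,1)$, and condition (b) says that $g\in R_k$.

Substitution respects products, so Lemma~\ref{lem:sections} gives a surjective homomorphism of $\CC$-algebras
\[
\bigoplus_{k\geq0}H^0(B,kD)\longrightarrow R.
\]
By Proposition~\ref{prop:R}, its source is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The ideal of $\delta$ is the pullback of the ideal of $\delta_{[m]}$, which becomes invertible on $T_{d,n}$ by construction. The universal property of blowing up gives the factorization.

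A Mori dream space has a finitely generated Cox ring \cite[Proposition~2.9]{HK}. Consequently the section ring of each divisor $D$ on it is finitely generated. Indeed, let $w_1,\dots,w_e$ be the degrees of a set of homogeneous generators of the Cox ring. The section ring is spanned by monomials in these generators, indexed by the monoid $\{(\nu,k)\in\ZZ_{\geq0}^{e+1} \mid \sum\nu_lw_l=k[D]\}$, and this monoid is finitely generated by Gordan's lemma. Theorem~\ref{thm:divisor} thus shows that $B$ is not a Mori dream space for $n\geq9$.
\end{proof}

The pullback of $D$ to $T_{d,n}$ has the same section ring as $D$. So we also recover the result of \cite{GGGR} that $T_{d,n}$ is not a Mori dream space for $n\geq9$.

\begin{remark}\label{rem:braun}
The bound can be improved at the price of quoting much harder results, none of which is used above. Suppose that $n\geq 4$ and that $B$ is a Mori dream space. By Gordan's lemma, the direct sum of the spaces $H^0(B,D)$ over all tuples $(c,\mu,(c_S))$ in Lemma~\ref{lem:sections} is finitely generated. By that lemma, it surjects onto the corresponding ring for $d=1$. The image of the latter ring, together with the sections defining the exceptional divisors over $\PP^{m-1}$, generates the Cox ring of $\Bl_\delta T^{LM}_{1,n}$. Hence the blow-up of $\overline{M}^{LM}_{0,n+1}$ at the identity of its torus is a Mori dream space. By \cite[Theorem~1.1]{CT}, so is $\overline{M}_{0,n}$. According to the preprint \cite{Braun}, this happens only for $n\leq6$. Granting that result, Theorem~\ref{thm:main}(ii) holds with $7$ in place of $9$.
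\end{remark}

\section{Higher-dimensional Losev-Manin spaces as fiber bundles}\label{sec:fibration}

We finish with the fibration. The factors of \eqref{eq:graph} with $|S|=1$ define a morphism
\[
\pi:\TLM\longrightarrow\PP(V)^m=(\PP^{d-1})^{n-1},
\]
which records the direction of each vector $x_s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We show that $\pi$ is trivial over each chart $U_\lambda$. The part of $\prod_S\PP(V^S)$ lying over $U_\lambda$ is the open set $W=U_\lambda\times\prod_{|S|\geq2}\PP(V^S)$. For $u\in U_\lambda$, the linear map $\CC^S\to V^S$ given by $(z_s)\mapsto(z_su_s)$ is injective. These maps induce a closed immersion over $U_\lambda$,
\[
U_\lambda\times\prod_S\PP(\CC^S)\hookrightarrow W,
\]
where the factors with $|S|=1$ on the left are points. It sends $U_\lambda\times\Omega_1$ onto $\Omega_d\cap W$, because a vector $x_s$ with $\lambda_s(x_s)\neq0$ can be written as $z_su_s$ with $z_s\neq0$ and $\lambda_s(u_s)=1$. Taking closures in $W$ and using \eqref{eq:graph}, we obtain an isomorphism over $U_\lambda$,
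\[
U_\lambda\times\overline{M}^{LM}_{0,n+1}=U_\lambda\times T^{LM}_{1,n}\;\cong\;\TLM\cap W=\pi^{-1}(U_\lambda).\qedhere
\]
\end{proof}

\end{document}
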